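\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Ex}[Th]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\TT}{\mathcal{T}_{\lambda,\mu}}
\newcommand{\half}{\tfrac12}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}

\title{A Dynkin Diagram Formula for Tangent Spaces\\ of Classical Affine Schubert Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Schubert varieties in the affine Grassmannian of a simple group are singular at every point outside their open orbit. Their Zariski tangent spaces are bounded below using torus-invariant curves and bounded above using the equations of Finkelberg and Mirkovi\'c, but in general neither bound is attained. In this paper, we determine the tangent space of every such variety at every point for the complex groups of types $A$, $B$, $C$ and $D$. The answer, including the Cartan directions, is a closed formula in terms of paths in the Dynkin diagram. In type $E$, we determine the root directions up to a bounded error.

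\medskip
\noindent\textbf{Keywords:} affine Grassmannian, Schubert varieties, tangent spaces, monopole formula
\end{abstract}

\section{Introduction}\label{sec:intro}

\textit{Affine Schubert varieties} are the closures $\Gr_{\le\lambda}$ of the $G[[t]]$-orbits in the affine Grassmannian of a simple group $G$. They are indexed by dominant coweights $\lambda$. They carry the geometric Satake correspondence and model the singularities of Shimura varieties, and their transversal slices are Coulomb branches of quiver gauge theories \cite{BFN2,KPZ,NW}. Over $\C$, the smooth locus of $\Gr_{\le\lambda}$ is just the open orbit \cite{EM,MOV}.

\textit{Tangent spaces} of Schubert varieties in finite-dimensional flag varieties were described by Polo in terms of Demazure modules \cite{Polo}, and explicitly for the classical groups by Lakshmibai--Seshadri and Lakshmibai \cite{LS,Lak}. For $\Gr_{\le\lambda}$, Pappas and Zhou obtained a lower bound from torus-invariant curves \cite{PZ}. An upper bound comes from the equations of Finkelberg and Mirkovi\'c \cite{FM}, and Kisin, Pappas and Zhou proved that the two bounds agree for a class of coweights arising from Shimura varieties \cite{KPZ}. In type $A$, the Finkelberg--Mirkovi\'c equations define a reduced scheme \cite{KMWY}, so there the upper bound is the answer. Besson, Hong and Yu computed the upper bound at the base point and showed that it can be too large in type $E$ \cite{BHY}. To our knowledge, no formula for general $\lambda$ and a general point was known in types $B$, $C$ and $D$. We give one here.

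Let $G$ be a complex adjoint simple group of rank $n$, with simple roots $\alpha_i$, fundamental weights $\omega_i$ and Cartan subalgebra $\h\subset\g$. Every point of $\Gr_{\le\lambda}$ is in the orbit of a torus-fixed point $t^\mu$, where $\mu$ is dominant and
\[
\lambda-\mu=\sum_{i=1}^n v_i\alpha_i^\vee,\qquad v_i\in\Z_{\ge0}.
\]
Translating by $t^{-\mu}$, we regard the tangent space $\TT$ of $\Gr_{\le\lambda}$ at $t^\mu$ as a subspace of $\bigoplus_{r\ge1}\g\,t^{-r}$. For each root $\alpha$, fix a nonzero $Y_\alpha\in\g_{-\alpha}$. Since $\TT$ is stable under the maximal torus and loop rotation, it is determined by
\begin{enumerate}
\item the \textit{root directions} $Y_\alpha t^{-r}$ that it contains, and
\item the spaces of \textit{Cartan directions} $\h_r=\{H\in\h : Ht^{-r}\in\TT\}$.
\end{enumerate}

Both can be read from the Dynkin diagram. For a positive root $\alpha$ and a node $i$, walk from $i$ to the support of $\alpha$, and let $\delta_i(\alpha)$ be the sum of the simple roots visited before reaching the support. Thus $\delta_i(\alpha)=0$ if $i\in\supp\alpha$. Define
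\[
u_i(\alpha)=v_i+\pair{\mu}{\delta_i(\alpha)}.
\]

The \textit{orthogonal} types $B_n$ $(n\ge2)$ and $D_n$ $(n\ge4)$ need a correction. Use the standard coordinates, in which $\alpha_i=e_i-e_{i+1}$ for $i<n$, and $\alpha_n$ is $e_n$ or $e_{n-1}+e_n$ respectively. The \textit{spin nodes} are $n$ in type $B_n$, and $n-1,n$ in type $D_n$. In type $D_n$ we apply the diagram automorphism if necessary, so that always $\mu_1\ge\dots\ge\mu_n\ge0$. Suppose $\alpha=e_a+e_b$ with $a<b$, and $i\ge2$ is not a spin node. Let $c$ be the $(i-1)$st smallest index different from $a$, and put $\varepsilon_i(\alpha)=1$ if $\mu_c\le\mu_b$. In every other situation, and in types $A$ and $C$, put $\varepsilon_i(\alpha)=0$.

Our first main theorem gives the root directions.

\begin{Th}\label{thm:roots}
Let $G$ be of type $A$, $B$, $C$ or $D$. For a positive root $\alpha$, set
\[
r_\alpha=\max\Big(0,\ \min_{1\le i\le n}\big(u_i(\alpha)-\varepsilon_i(\alpha)\big)\Big).
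\]
Then, for $r\ge1$,
\[
Y_\alpha t^{-r}\in\TT\iff r\le r_\alpha,
\qquad\quad
Y_{-\alpha}t^{-r}\in\TT\iff r\le r_\alpha+\pair{\mu}{\alpha}.
\]
\end{Th}

Our second main theorem gives the Cartan directions. Write $\alpha_{[j,k]}$ for the sum of the simple roots on the path from node $j$ to node $k$, including both ends.

\begin{Th}\label{thm:cartan}
Let $G$ be of type $A$, $B$, $C$ or $D$. Then $\h_r$ consists of the $H\in\h$ such that, for all nodes $j,k$,
\begin{equation}\label{eq:cartan}
\omega_j(H)=0\ \text{ if } v_j<r,
\qquad\text{and}\qquad
\alpha_k(H)=0\ \text{ if } v_j+\pair{\mu}{\alpha_{[j,k]}}<r.
\end{equation}
In types $A$, $B$ and $C$, this space is spanned by the simple coroots $\alpha_i^\vee$ with $r_{\alpha_i}\ge r$.
\end{Th}

In particular,
\[
\dim\TT=\sum_{\alpha>0}\big(2r_\alpha+\pair{\mu}{\alpha}\big)+\sum_{r\ge1}\dim\h_r .
\]

\begin{Ex}\label{ex:intro}
Let $G$ be of type $D_4$.
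\begin{enumerate}
\item Take $\lambda=(2,1,1,0)$ and $\mu=0$, so $v=(2,3,2,2)$. Then $\TT=\g t^{-1}\oplus\g t^{-2}$ has dimension $56$, while $\Gr_{\le\lambda}$ has dimension $18$. No invariant curve is tangent to $\g t^{-2}$, since $2\alpha^\vee\not\le\lambda$ for the highest root $\alpha$.
\item Take the same $\lambda$ and $\mu=(1,1,0,0)$, so $v=(1,1,1,1)$. Then $r_\alpha=1$ for every positive root except $e_1+e_2$, for which $\varepsilon_2=1$ and $r_\alpha=0$. Hence $\dim\TT=36$. The vector $Y_{e_1+e_2}t^{-1}$ satisfies the linearized Finkelberg--Mirkovi\'c equations but is not tangent.
\item Take $\lambda=(3,3,3,0)$ and $\mu=(1,1,1,0)$, so $v=(2,4,3,3)$. Then $r_\alpha\le2$ for every positive root, and yet $\h_3=\C e_4$. So the last sentence of Theorem~\ref{thm:cartan} fails in type $D$.
\end{enumerate}
\end{Ex}

We do not obtain an exact formula for the exceptional groups. In type $E$, the method gives the following bounds, whose difference is bounded independently of $\lambda$ and $\mu$. The invariant form is normalized so that $(\alpha,\alpha)=2$.

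\begin{Th}\label{thm:E}
Let $G$ be of type $E$, let $\alpha$ be a positive root and let $r\ge1$. Then $Y_\alpha t^{-r}$ lies in $\TT$ if $r\le\min_i\big(u_i(\alpha)-(\omega_i,\omega_i)\big)$, and does not lie in $\TT$ if $r>\min_iu_i(\alpha)$.
\end{Th}

In Section~\ref{sec:background}, we fix notation and state the results we use on slices and Coulomb branches. In Section~\ref{sec:reductions}, we first prove the upper bounds. The correction $\varepsilon_i$ comes from equations that involve a derivative in $t$. We then turn to the lower bounds. The ideal of the slice is generated by equations supported on connected subdiagrams, and the monopole formula counts these equations in each weight. This reduces the problem to an inequality for tuples of partitions, which we prove in Section~\ref{sec:proofs}.

\section{Background}\label{sec:background}

\subsection{Combinatorial objects}

Let $\nu=(\nu_1,\dots,\nu_n)$ be a tuple of partitions, one for each node. Write $\nu_{i,s}$ for the parts of $\nu_i$, $\ell(\nu_i)$ for its length, and $\nu'_{i,k}$ for its $k$th column length. With $f_{ij}=|\pair{\alpha_j^\vee}{\alpha_i}|$, define $\gamma(\nu)=\sum_i|\nu_i|\,\alpha_i$ and
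\[
Q(\nu)=\sum_i\sum_{s,s'}\min(\nu_{i,s},\nu_{i,s'})
-\sum_{i<j}\sum_{s,s'}\min(f_{ij}\nu_{i,s},\,f_{ji}\nu_{j,s'}).
\]
We define the \textit{columns} $\beta^{(1)},\beta^{(2)},\dots$ of $\nu$ in a simply-laced root lattice, by giving their coefficients on the simple roots.
\begin{itemize}
\item If $G$ is simply-laced, $\beta^{(k)}$ has coefficient $\nu'_{i,k}$ at node $i$.
\item In type $B_n$, we use $D_{n+1}$. The coefficient is $\nu'_{i,k}$ at each $i<n$, and the two spin nodes have coefficients $\nu'_{n,2k-1}$ and $\nu'_{n,2k}$.
\item In type $C_n$, we use $A_{2n-1}$. For $i<n$, the coefficient is $\nu'_{i,2k-1}$ at node $i$ and $\nu'_{i,2k}$ at node $2n-i$. It is $\nu'_{n,k}$ at node $n$.
\end{itemize}
For two partitions, the sum of the minima of all pairs of parts is the dot product of their column lengths. Doubling every part repeats each column. Hence
\begin{equation}\label{eq:columns}
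Q(\nu)=\half\sum_k(\beta^{(k)},\beta^{(k)}).
\end{equation}
Moreover, $\ell(\nu_i)$ is the coefficient of $\beta^{(1)}$ at node $i$. In type $D_n$ we have $\gamma(\nu)=\sum_k\beta^{(k)}$, and the same holds in type $B_n$ after deleting the last coordinate.

\begin{Lemma}\label{lem:columns}
Let $G$ be of classical type.
\begin{enumerate}
\item[(a)] We have $\ell(\nu_i)\le Q(\nu)$, unless $G$ is orthogonal, $i$ is not a spin node, and the support of $\gamma(\nu)$ contains all spin nodes.
\item[(b)] We always have $\ell(\nu_i)\le2Q(\nu)$.
\item[(c)] If $G$ is orthogonal, $i$ is not a spin node and $\eta\in[-\half,\half]^n$, then
\[
\ell(\nu_i)-Q(\nu)\le\pair{\eta}{\gamma(\nu)}+\sum_{c\le i}(\half-\eta_c).
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
Write $\beta^{(1)}=\sum b_ce_c$ with $b_c\in\Z$. In a root lattice of type $A$, we have $\sum b_c=0$, so each coefficient $b_1+\dots+b_i$ is at most $\half\sum|b_c|\le\half\sum b_c^2$. This covers types $A$ and $C$, and also supports that miss a spin node. In type $D$, a spin coefficient has the form $\half\sum\pm b_c\le\half\sum b_c^2$, and any other coefficient is $b_1+\dots+b_i\le\sum b_c^2$. This proves (a) and (b).

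For $b\in\Z$ and $|y|\le\half$, we have
\[
-\half b^2\le yb
\qquad\text{and}\qquad
b-\half b^2\le yb+\half-y.
\]
Take $y=\eta_c$, with $\eta_{n+1}=0$ in type $B_n$. Apply the second inequality to the first $i$ coordinates of $\beta^{(1)}$, and the first inequality to all other coordinates of all columns. Adding gives (c).
\end{proof}

A \textit{charge} is a pair $\pi=(\pi^+,\pi^-)$ of tuples of partitions. We write
\[
\gamma^\pm=\gamma(\pi^\pm),\qquad
\ell_i(\pi)=\ell(\pi_i^+)+\ell(\pi_i^-),\qquad
Q(\pi)=Q(\pi^+)+Q(\pi^-).
\]
Its \textit{support} is the set of nodes with $\ell_i(\pi)>0$, and its \textit{weight} is $(\gamma^+-\gamma^-,\,d(\pi))$, where
\[
d(\pi)=Q(\pi)+\pair{\mu}{\gamma^-}.
\]
Let $(q)_k=(1-q)\cdots(1-q^k)$, with the convention $1/(q)_k=0$ for $k<0$. Let $(q)_\pi$ be the product of $(q)_k$ over the multiplicities $k$ of the distinct parts of all the partitions $\pi_i^\pm$.

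\subsection{Affine Schubert Varieties and Slices}

Let $\OO=\C[[t]]$ and $\K=\C((t))$. The variety $\Gr_{\le\lambda}$ is the reduced closure of $G(\OO)t^\lambda$ in $G(\K)/G(\OO)$. A subscript $1$ on a group of loops in $t^{-1}$ denotes the kernel of evaluation at $t=\infty$. The points $t^\mu k$ with $k\in G_1[t^{-1}]$ form an open neighborhood of $t^\mu$. With $\tau^2=0$, a vector $Yt^{-r}$ lies in $\TT$ exactly when $t^\mu(1+\tau Yt^{-r})$ lies in $\Gr_{\le\lambda}$.

Let $V(\omega_i)$ be the fundamental representation. If $g$ represents a point of $\Gr_{\le\lambda}$, then
\begin{equation}\label{eq:FM}
t^{\pair{\lambda}{\omega_i}}g^{-1}\ \text{ has no pole at $t=0$ on } V(\omega_i).
\end{equation}
These are the Finkelberg--Mirkovi\'c equations. For $g=t^\mu k$ they involve only integer powers of $t$, and $k$ acts through its lift to the simply connected group.

Let $T$ be the maximal torus, and let $U^\pm$ be the opposite maximal unipotent subgroups. Let $\W_\mu$ be the scheme of products
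\[
g=g_+\,g_0\,t^\mu\,g_-,\qquad g_\pm\in U^\pm_1[[t^{-1}]],\quad g_0\in T_1[[t^{-1}]].
\]
Its coordinate ring is a polynomial ring in variables defined by
\[
\omega_i(g_0)^{-1}=1+\sum_{k\ge1}x_{i,k}t^{-k},\qquad
\log g_-=\sum_{\beta>0,\,k\ge1}y_{\beta,k}Y_\beta t^{-k},\qquad
\log g_+=\sum_{\beta>0,\,k\ge1}z_{\beta,k}Y_{-\beta}t^{-k}.
\]
We give $x_{i,k}$, $y_{\beta,k}$ and $z_{\beta,k}$ the weights $(0,k)$, $(\beta,k)$ and $(-\beta,k+\pair{\mu}{\beta})$. Every weight space is finite-dimensional.

The transversal slice to the orbit of $t^\mu$ in $\Gr_{\le\lambda}$ is a closed subvariety $\W^\lambda_\mu\subset\W_\mu$ with graded coordinate ring $R$. These slices exhaust $\W_\mu$, in the sense that $\C[\W_\mu]\to R$ is bijective in any given weight once $\lambda$ is large; see \cite[\S2]{KWWY} and \cite[\S2]{BFN2}. By \eqref{eq:FM}, $x_{i,k}$ vanishes in $R$ for $k>v_i$. Set
\[
\Lambda=\C[x_{i,k}:k\le v_i],\qquad P=\Lambda[y,z],\qquad \I=\ker(P\to R).
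\]

\begin{Th}\cite{KMWY}\label{thm:typeA}
If $G$ is of type $A$, then $\I$ is generated by the coefficients of negative powers of $t$ in the matrix entries of \eqref{eq:FM}.
\end{Th}

It is enough to know this when $\lambda$ is in the coroot lattice. Indeed, write $\lambda$ and $\mu$ as coweights of $GL_m$ and append the same very negative last coordinate to both, so that their coordinate sum is divisible by $m+1$. The new node has $v_m=0$, so the equations force $g$ to be block diagonal. They then reduce to the original equations.

\subsection{Coulomb Branches and the Monopole Formula}

Let $\Xi$ be the set of charges with $\ell_i(\pi)\le v_i$ for all $i$. We identify $\Xi$ with the set of dominant coweights of $\prod_iGL(v_i)$, by listing the parts of $\pi_i^+$, then zeros, then the negatives of the parts of $\pi_i^-$. This gives $\Xi$ an addition and a dominance order. We identify $\Lambda$ with the ring of polynomials in $n$ sets of variables, of sizes $v_i$, that are symmetric in each set. Let $\Lambda_\pi\supset\Lambda$ be the ring of invariants of the stabilizer of $\pi$. It is a free $\Lambda$-module.

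Braverman, Finkelberg and Nakajima identified $R$ with a Coulomb branch algebra for simply-laced $G$, and Nakajima and Weekes extended this to the other types. We use the following form of their results.

\begin{Th}\cite[\S\S2, 6]{BFN1}, \cite[\S3]{BFN2}, \cite[\S\S2, 4]{NW}\label{thm:coulomb}
There are graded $\Lambda$-submodules $R_\Omega\subset R$, indexed by the order ideals $\Omega\subset\Xi$, with the following properties.
\begin{enumerate}
\item[(i)] The assignment $\Omega\mapsto R_\Omega$ takes unions to sums and intersections to intersections, and $R_\emptyset=0$, $R_\Xi=R$. If $\pi$ is maximal in $\Omega$, then $R_\Omega/R_{\Omega\setminus\{\pi\}}=\Lambda_\pi\cdot[\pi]$ is free of rank one over $\Lambda_\pi$, and $[\pi]$ has the weight of $\pi$.
\item[(ii)] We have $R_{\le\pi}R_{\le\pi'}\subset R_{\le\pi+\pi'}$. Modulo lower terms, $f[\pi]\cdot f'[\pi']=cff'[\pi+\pi']$, where $c$ is a nonzero homogeneous polynomial depending only on $\pi$ and $\pi'$.
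\item[(iii)] The submodule for the charges with $\pi^-=\emptyset$ is the subring generated by the $x$'s and $y$'s. The submodule for the charges with $\pi^+=\emptyset$ is the subring generated by the $x$'s and $z$'s.
\end{enumerate}
\end{Th}

The two subrings in (iii) are the positive and negative parts of the Coulomb branch, which are the pullbacks of the functions on zastava space under the two projections of the slice. Part (i) is the \textit{monopole formula} of \cite{CHZ,CFHM}. It is usually written with the degree
\[
\Delta(\xi)=-\sum_i\sum_{s<s'}|\xi_{i,s}-\xi_{i,s'}|
+\half\sum_{i<j}\sum_{s,s'}|f_{ij}\xi_{i,s}-f_{ji}\xi_{j,s'}|
+\half\sum_{i,s}\pair{\lambda}{\alpha_i}|\xi_{i,s}|,
\]
where $\xi$ is the coweight of $\pi$. Expanding the absolute values in terms of minima gives $\Delta(\xi)=Q(\pi)+\half\pair{\mu}{\gamma^++\gamma^-}$. Our degree $d(\pi)$ is $\Delta(\xi)$ shifted by $-\half\pair{\mu}{\gamma^+-\gamma^-}$. Note that $d(\pi)$ does not depend on $\lambda$.

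\section{Upper Bounds and Reductions}\label{sec:reductions}

We begin with two symmetries. The first allows us to consider only positive roots.

\begin{Lemma}\label{lem:symmetry}
Let $\alpha$ be a positive root and let $r\ge1$.
\begin{enumerate}
\item[(a)] We have $Y_{-\alpha}t^{-r}\in\TT$ if and only if $r\le\pair{\mu}{\alpha}$ or $Y_\alpha t^{-r+\pair{\mu}{\alpha}}\in\TT$.
\item[(b)] If $Y_\alpha t^{-r}\in\TT$, then $\alpha^\vee\in\h_r$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The preimage of $\Gr_{\le\lambda}$ in $G(\K)$ is a $G(\OO)$-torsor over a reduced scheme, so it is the reduced closure of $G(\OO)t^\lambda G(\OO)$. It is therefore stable under the anti-automorphism of $G$ that fixes $T$ and exchanges opposite root groups. Up to rescaling $\tau$, this map sends $t^\mu(1+\tau Y_{-\alpha}t^{-r})$ to
\[
(1+\tau Y_\alpha t^{-r})\,t^\mu=t^\mu\big(1+\tau Y_\alpha t^{-r+\pair{\mu}{\alpha}}\big).
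\]
If $r\le\pair{\mu}{\alpha}$, the last factor is integral. This proves (a).

For $c\in\C$, the element $t^\mu\exp(cY_{-\alpha})t^{-\mu}$ lies in $G(\OO)$ and fixes $t^\mu$. So $\TT$ is stable under $\mathrm{ad}\,Y_{-\alpha}$, which proves (b).
\end{proof}

Next we linearize the equations \eqref{eq:FM}.

\begin{Lemma}\label{lem:FM}
If $\alpha>0$ and $Y_\alpha t^{-r}\in\TT$, then $r\le u_i(\alpha)$ for all $i$. Every $H\in\h_r$ satisfies \eqref{eq:cartan}.
\end{Lemma}

\begin{proof}
Let $g=t^\mu(1+\tau Yt^{-r})$, and let $f\in V(\omega_i)$ have weight $\sigma$. The coefficient of $\tau$ in $g^{-1}f$ is $-t^{-r-\pair{\mu}{\sigma}}Yf$. So if $Yt^{-r}\in\TT$ and $Yf\ne0$, then
\[
r\le\pair{\lambda}{\omega_i}-\pair{\mu}{\sigma}=v_i+\pair{\mu}{\omega_i-\sigma}.
\]
Subtracting the simple roots of a path from $\omega_i$, one at a time and starting with $\alpha_i$, always gives weights of $V(\omega_i)$. In particular $\sigma=\omega_i-\delta_i(\alpha)$ is a weight. We have $\pair{\alpha^\vee}{\sigma}>0$, because either $i\in\supp\alpha$, or $\delta_i(\alpha)$ has support disjoint from and adjacent to $\supp\alpha$. Hence $Y_\alpha f\ne0$, and $r\le u_i(\alpha)$.

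For $Y=H$, use the weights $\omega_j$, $\ \omega_j-\alpha_{[j,k]}$ and $\omega_j-\alpha_{[j,k]}+\alpha_k$ of $V(\omega_j)$.
\end{proof}

In the orthogonal types there are further equations.

\begin{Lemma}\label{lem:derivative}
Let $G$ be orthogonal, and let $i\ge2$ be a node that is not a spin node. Let $\alpha=e_a+e_b$, and let $\sigma$ be a sum of $i$ distinct vectors $e_c$, two of which are $e_a$ and $e_b$. If $Y_\alpha t^{-r}\in\TT$, then
\[
r+1\le\pair{\lambda}{\omega_i}-\pair{\mu}{\sigma}.
\]
\end{Lemma}

\begin{proof}
Let $V$ be the vector representation, with symmetric form $(\,,)$, and let $\partial=d/dt$. Suppose $w_1,\dots,w_i\in V(\K)$ form a basis of a totally isotropic subspace $L$. Define
\[
\Psi(w_1,\dots,w_i)=\sum_{p<p'}(-1)^{p+p'}(w_p,\partial w_{p'})\;
w_1\wedge\cdots\widehat{w_p}\cdots\widehat{w_{p'}}\cdots\wedge w_i .
\]
Since $L$ is totally isotropic, $(w,\partial w')$ is a $\K$-bilinear alternating form on $L$. So $\Psi$ is the contraction of $w_1\wedge\dots\wedge w_i$ with this form, and a change of basis multiplies it by the determinant. An $\OO$-basis of $L\cap V(\OO)$ has a wedge of valuation zero and an integral $\Psi$. Therefore
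\[
\operatorname{val}\Psi(w_1,\dots,w_i)\ge\operatorname{val}(w_1\wedge\dots\wedge w_i).
\]

Let $f_1,\dots,f_i\in V$ be weight vectors for the summands of $\sigma$, with $f_1,f_2$ of weights $e_a,e_b$. Choose $\kappa\in\{0,\half\}$ so that $t^\kappa t^{-\mu}$ acts on $V$ by integer powers of $t$. For $k\in G_1[t^{-1}]$, put $w_p=k^{-1}t^\kappa t^{-\mu}f_p$. If $t^\mu k\in\Gr_{\le\lambda}$, then \eqref{eq:FM} on $V(\omega_i)=\bigwedge^iV$ gives
\[
\operatorname{val}\Psi\ge i\kappa-\pair{\lambda}{\omega_i}.
\]
The coefficients of $\Psi$ are regular functions of $k$, and $\Gr_{\le\lambda}$ is reduced. So this bound also holds for $k=1+\tau Y_\alpha t^{-r}$.

For this $k$, we have $Y_\alpha f_p=0$ when $p\ge3$, so only the term $(p,p')=(1,2)$ survives. Up to sign, it equals
\[
\tau\,r\,(f_1,Y_\alpha f_2)\;t^{\,i\kappa-\pair{\mu}{\sigma}-r-1}\,f_3\wedge\dots\wedge f_i .
\]
Since $(f_1,Y_\alpha f_2)\ne0$, the lemma follows.
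\end{proof}

For the lower bounds, we sort the equations of the slice by their support. Let $S$ be a set of nodes. Let $P_S\subset P$ be generated by $\Lambda$ and the $y_{\beta,k},z_{\beta,k}$ with $\supp\beta\subset S$, and put $\I_S=\I\cap P_S$. The charges in $\Xi$ with support contained in $S$ form an order ideal. Let $R_{(S)}$ be the corresponding submodule of $R$. By Theorem~\ref{thm:coulomb}, it is a subring, it is free over $\Lambda$, and its Hilbert series is
\begin{equation}\label{eq:hilb}
\sum_{\supp\pi\subset S}\frac{e^{\gamma^+-\gamma^-}q^{d(\pi)}}{(q)_\pi}\prod_{i=1}^n\frac1{(q)_{v_i-\ell_i(\pi)}} .
\end{equation}
In particular, $R_{(\emptyset)}=\Lambda$ and $\I_\emptyset=0$.

\begin{Lemma}\label{lem:support}
\begin{enumerate}
\item[(a)] The image of $P_S$ in $R$ is $R_{(S)}$.
\item[(b)] If a family $\mathcal S$ of sets of nodes is closed under taking subsets, then $\I\cap\sum_{S\in\mathcal S}P_S=\sum_{S\in\mathcal S}\I_S$.
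\item[(c)] If $S=S'\sqcup S''$ and no edge joins $S'$ to $S''$, then $\I_S$ is generated by $\I_{S'}$ and $\I_{S''}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Consider the subring generated by the $x$'s and $y$'s, and take the sum of its weight spaces whose root weight is supported in $S$. This is the image of the corresponding subring of $P_S$. By Theorem~\ref{thm:coulomb}(i) and (iii), it is also the submodule for the charges $(\pi^+,\emptyset)$ supported in $S$. The same holds for the $x$'s and $z$'s. Hence the image of $P_S$ lies in $R_{(S)}$ and contains both of these submodules.

Now let $\pi\in\Xi$ be supported in $S$, and write it as the sum of $\pi_+=(\pi^+,\emptyset)$ and $\pi_-=(\emptyset,\pi^-)$. Their weights add, so the polynomial $c$ in Theorem~\ref{thm:coulomb}(ii) is a nonzero constant. The rings $\Lambda_{\pi_+}$ and $\Lambda_{\pi_-}$ generate $\Lambda_\pi$, because the power sums in a block of zeros are the total power sums minus those in the other blocks. So products of elements of the two submodules span $R_{\le\pi}/R_{<\pi}$. Induction on $\pi$ proves (a).

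(b) Let $S$ be maximal in $\mathcal S$, and let $F+F'\in\I$, where $F\in P_S$ and $F'$ lies in the sum of the other $P_{S'}$. By (a) and Theorem~\ref{thm:coulomb}(i), the image of $F$ lies in $\sum_{S'\subsetneq S}R_{(S')}$. So there is an $F''\in\sum_{S'\subsetneq S}P_{S'}$ with $F-F''\in\I_S$. Apply induction on $|\mathcal S|$ to $F'+F''$.

(c) Roots have connected support, so $P_S=P_{S'}\otimes_\Lambda P_{S''}$. Hence multiplication $R_{(S')}\otimes_\Lambda R_{(S'')}\to R_{(S)}$ is surjective. Both factors are free over $\Lambda$, and the weight of a charge is the sum of the weights of its restrictions to $S'$ and $S''$. So \eqref{eq:hilb} shows that the two sides have the same Hilbert series, and the map is bijective.
\end{proof}

Consider either a vector $Y_\alpha t^{-r}$ with $\alpha>0$, or a vector $Ht^{-r}$ satisfying \eqref{eq:cartan}. In the second case put $\alpha=0$. The vector defines a derivation $D:P\to\C$ at the origin, which vanishes on all weight spaces except that of weight $(\alpha,r)$. If $D(\I)=0$, then the vector lies in $\TT$. Call $S$ \textit{good} if $D(\I_S)=0$. Our goal is to show that every $S$ is good.

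\begin{Lemma}\label{lem:count}
Suppose all proper subsets of $S$ are good. Then $S$ is good if it is disconnected. It is also good if every charge $\pi$ with support exactly $S$, with $\gamma^+-\gamma^-=\alpha$ and with $d(\pi)\le r$, satisfies
\begin{equation}\label{eq:star}
\ell_i(\pi)-d(\pi)\le v_i-r\qquad\text{for all } i\in S.
\end{equation}
Here $\pi$ is not required to lie in $\Xi$.
\end{Lemma}

\begin{proof}
The first claim follows from Lemma~\ref{lem:support}(c). For the second, consider the surjection
\[
P_S\Big/\sum_{S'\subsetneq S}P_{S'}\ \longrightarrow\ R_{(S)}\Big/\sum_{S'\subsetneq S}R_{(S')} .
\]
The Hilbert series of the target is the part of \eqref{eq:hilb} with $\supp\pi=S$. The source is the free $\Lambda$-module on the monomials in $y,z$ of support exactly $S$. To count these monomials, let $\lambda$ grow with $\mu$ fixed, so that the surjection becomes bijective in any given weight. We find that their generating function is $\sum_{\supp\pi=S}e^{\gamma^+-\gamma^-}q^{d(\pi)}/(q)_\pi$. So, for our original $\lambda$, the kernel has Hilbert series
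\[
\sum_{\supp\pi=S}\frac{e^{\gamma^+-\gamma^-}q^{d(\pi)}}{(q)_\pi}
\left(\prod_i\frac1{(q)_{v_i}}-\prod_i\frac1{(q)_{v_i-\ell_i(\pi)}}\right).
\]
If $\pi$ satisfies \eqref{eq:star} and $d(\pi)\le r$, then the bracket is divisible by $q^{r-d(\pi)+1}$. Hence the kernel vanishes in weight $(\alpha,r)$. Every element of $\I_S$ of this weight therefore lies in $\sum_{S'\subsetneq S}P_{S'}$, and so in $\sum_{S'\subsetneq S}\I_{S'}$ by Lemma~\ref{lem:support}(b).
\end{proof}

\section{Proofs of the Main Theorems}\label{sec:proofs}

It remains to check \eqref{eq:star} for connected supports. We first show that it can fail only in a special situation. In the orthogonal types, put $n'=n$ for $B_n$ and $n'=n-1$ for $D_n$. The nodes that are not spin nodes are then $1,\dots,n'-1$. For these nodes, $\omega_i=e_1+\dots+e_i$ and $v_i=\sum_{c\le i}(\lambda_c-\mu_c)$. Set
\[
w=\sum_{c\le n'}(\lambda_c-\mu_c),
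\]
so that $w=2v_n$ in type $B_n$ and $w=v_{n-1}+v_n$ in type $D_n$. The coordinates of $\lambda$ and $\mu$ are either all integers or all half-odd integers.

\begin{Lemma}\label{lem:failure}
Let $G$ be of classical type, and let $\pi$ have support $S$ and $d(\pi)\le r$. Suppose that
\begin{equation}\label{eq:weak}
v_j+\pair{\mu}{\gamma^-}\ge r\qquad\text{for all } j\in S,
\end{equation}
and that \eqref{eq:star} fails at $i\in S$. Then $\ell_i(\pi)>Q(\pi)$, the group $G$ is orthogonal, $i$ is not a spin node, and
\begin{equation}\label{eq:slope}
\lambda_1\ge\dots\ge\lambda_i\ge\mu_{n'}+1 .
\end{equation}
\end{Lemma}

\begin{proof}
Put $k=r-d(\pi)\ge0$. Then \eqref{eq:weak} says that $v_j\ge k+Q(\pi)$ for $j\in S$, while the failure says that $v_i<k+\ell_i(\pi)$. So $\ell_i(\pi)>Q(\pi)$. By Lemma~\ref{lem:columns}(a), $G$ is orthogonal, $i$ is not a spin node, and $S$ contains the spin nodes. Using \eqref{eq:weak} at the spin nodes and Lemma~\ref{lem:columns}(b), we get
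\[
w\ge2k+2Q(\pi)\ge k+\ell_i(\pi)>v_i .
\]
Hence $\lambda_c\ge\mu_c+1$ for some $c$ with $i<c\le n'$, which gives \eqref{eq:slope}.
\end{proof}

In that situation we use the following estimate.

\begin{Lemma}\label{lem:estimate}
Let $G$ be orthogonal, let $i$ be a node that is not a spin node, and let $\pi$ have $\gamma^+-\gamma^-=\alpha$. Let $m\in[0,1]^n$ be such that the real vector $\mu-m$ is dominant. Let $\eta$ and $m-\eta$ lie in $[-\half,\half]^n$. If $\gamma^--\delta$ is a nonnegative combination of simple roots, then
\[
\ell_i(\pi)-d(\pi)+\pair{\mu}{\delta}\le\pair{\eta}{\alpha}+i-\pair{m}{\omega_i-\delta}.
\]
\end{Lemma}

\begin{proof}
Apply Lemma~\ref{lem:columns}(c) to $\pi^+$ with $\eta$, and to $\pi^-$ with $m-\eta$. Adding gives
\[
\ell_i(\pi)-Q(\pi)\le\pair{\eta}{\alpha}+\pair{m}{\gamma^-}+i-\pair{m}{\omega_i}.
\]
Now subtract $\pair{\mu}{\gamma^-}$, and use $\pair{\mu-m}{\gamma^-}\ge\pair{\mu-m}{\delta}$.
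\end{proof}

\subsection{Root directions}

Fix a positive root $\alpha$, and abbreviate $\delta_i,u_i,\varepsilon_i$. Let $\pi$ have connected support $S$ and $\gamma^+-\gamma^-=\alpha$. Then $S$ contains $\supp\alpha$, and it contains the path from any $i\in S$ to $\supp\alpha$. Outside $\supp\alpha$, the coefficients of $\gamma^+$ and $\gamma^-$ agree. Therefore
\begin{equation}\label{eq:path}
\gamma^-\ge\delta_i\qquad\text{for all } i\in S.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:E}]
The upper bound is Lemma~\ref{lem:FM}. For any $\beta$, we have $(\omega_i,\beta)-\half(\beta,\beta)\le\half(\omega_i,\omega_i)$. So \eqref{eq:columns} gives $\ell_i(\pi)-Q(\pi)\le(\omega_i,\omega_i)$. If $r\le u_i-(\omega_i,\omega_i)$ for all $i$, then \eqref{eq:path} implies \eqref{eq:star} for every connected $S$. Lemma~\ref{lem:count} and induction on $S$ finish the proof.
\end{proof}

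In the orthogonal types, $\alpha$ is $e_a-e_b$, $e_a+e_b$ or $e_a$, with $a<b$. Put $c_1=a$, and let $c_2<c_3<\cdots$ list the other indices, omitting $b$ when $\alpha=e_a-e_b$. Suppose $i$ is not a spin node. If $i<a$, then $\delta_i=e_i-e_a$. If $\alpha=e_a-e_b$ and $i\ge b$, then $\delta_i=e_b-e_{i+1}$. Otherwise $\delta_i=0$. In all cases,
\begin{equation}\label{eq:sigma}
\omega_i-\delta_i=e_{c_1}+\dots+e_{c_i},
\qquad\text{and hence}\qquad
u_i=\sum_{p\le i}(\lambda_p-\mu_{c_p}).
\end{equation}
When $\alpha=e_a+e_b$, let $p_0$ be the least $p\ge2$ with $\mu_{c_p}\le\mu_b$. Since $b$ occurs in the list, $\mu_{c_{p_0}}=\mu_b$. For a node $i$ that is not a spin node, $\varepsilon_i=1$ exactly when $i\ge p_0$. For the other roots, put $p_0=1$.

\begin{proof}[Proof of Theorem~\ref{thm:roots}]
By Lemma~\ref{lem:symmetry}(a), it suffices to prove the first equivalence.

Suppose $Y_\alpha t^{-r}\in\TT$. Then $r\le u_i$ by Lemma~\ref{lem:FM}. If $\varepsilon_i=1$, take $\sigma=e_{c_1}+\dots+e_{c_i}$, and replace $e_{c_{p_0}}$ by $e_b$ if $e_b$ does not already occur. This does not change $\pair{\mu}{\sigma}$. Lemma~\ref{lem:derivative} now gives $r\le u_i-1$.

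Conversely, suppose $1\le r\le u_j-\varepsilon_j$ for all $j$. By Lemma~\ref{lem:count} and induction on $S$, it is enough to prove \eqref{eq:star} when $S$ is connected. Suppose it fails for $\pi$ at $i$. By \eqref{eq:path}, condition \eqref{eq:weak} holds, so Lemma~\ref{lem:failure} applies. This is already a contradiction in types $A$ and $C$. We may therefore assume that $G$ is orthogonal, that $i$ is not a spin node, and that \eqref{eq:slope} holds. The failure of \eqref{eq:star} says that the integer
\[
M=\ell_i(\pi)-d(\pi)+\pair{\mu}{\delta_i}
\]
is larger than $u_i-r$.

Given $m$ as in Lemma~\ref{lem:estimate}, take $\eta_c=m_c-\half$ for all $c$, except that $\eta_b=\half$ when $\alpha=e_a-e_b$. With $\delta=\delta_i$, the lemma and \eqref{eq:sigma} give
\begin{equation}\label{eq:M}
M\le\theta+\sum_{p=2}^i(1-m_{c_p}),\qquad
\theta=\begin{cases}0&\text{if }\alpha=e_a-e_b,\\ \half&\text{if }\alpha=e_a,\\ m_b&\text{if }\alpha=e_a+e_b.\end{cases}
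\end{equation}

\smallskip\noindent\textit{Case 1: $i<p_0$.} Here $\alpha=e_a+e_b$. Let $m_c=1$ if $\mu_c>\mu_b$, and $m_c=0$ otherwise. Then $\mu-m$ is nonincreasing and nonnegative, hence dominant. Now \eqref{eq:M} gives $M\le0\le u_i-r$, a contradiction.

\smallskip\noindent\textit{Case 2: $i\ge p_0$.} Let $m_c=\min(\mu_c,1)$, so that again $\mu-m$ is dominant. Let $Z$ be the number of $p$ with $p_0<p\le i$ and $\mu_{c_p}<1$. If $\alpha=e_a+e_b$, then $m_{c_p}=1$ for $2\le p<p_0$, and $m_b+(1-m_{c_{p_0}})=1$. Since $M$ is an integer, \eqref{eq:M} gives, for all three kinds of root,
\[
M\le\varepsilon_i+Z.
\]
The values of $p$ counted by $Z$ are $i-Z+1,\dots,i$. For each of them, $\mu_{c_p}$ is the least nonnegative number congruent to $\mu_{n'}$ modulo $\Z$, so $\lambda_p-\mu_{c_p}\ge1$ by \eqref{eq:slope}. Also $i-Z\ge p_0$, so $\varepsilon_{i-Z}=\varepsilon_i$. By \eqref{eq:sigma},
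\[
u_i\ge u_{i-Z}+Z\ge r+\varepsilon_i+Z\ge r+M,
\]
which is again a contradiction.
\end{proof}

\subsection{Cartan directions}

We first note that the correction $\varepsilon$ has no effect on simple roots.

\begin{Lemma}\label{lem:simple}
Let $G$ be of classical type. If $u_j(\alpha_k)\ge r\ge1$ for all $j$, then $r_{\alpha_k}\ge r$ and $\alpha_k^\vee\in\h_r$.
\end{Lemma}

\begin{proof}
The only simple root with a correction is $\alpha_n=e_{n-1}+e_n$ in type $D_n$. Suppose $\varepsilon_i(\alpha_n)=1$ and $u_i(\alpha_n)=r$. Then $\mu_{i-1}=\dots=\mu_n$, so $u_j(\alpha_n)=v_j$ for all $j\ge i-1$. Hence $\lambda_i-\mu_i=v_i-v_{i-1}\le0$, and so $\lambda_c\le\mu_c$ for all $c\ge i$. This gives $2r\le w\le v_i=r$, which is impossible. Thus $r_{\alpha_k}\ge r$. Now apply Theorem~\ref{thm:roots} and Lemma~\ref{lem:symmetry}(b).
\end{proof}

Let $H=\sum h_i\alpha_i^\vee$ satisfy \eqref{eq:cartan}. Call $H$ \textit{extra} if $h_i\ne0$ for some $i$ with $\min_ju_j(\alpha_i)<r$. If $H$ is not extra, then it lies in $\h_r$ by Lemma~\ref{lem:simple}. Extra vectors are very restricted.

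\begin{Lemma}\label{lem:extra}
If $G$ is classical and $H$ is extra, then $G$ is of type $D_n$, and the following hold.
\begin{enumerate}
\item[(a)] $\mu_{n-1}+\mu_n\ge1$.
\item[(b)] $v_j+\pair{\mu}{\alpha_{n-2}+\alpha_{n-1}+\alpha_n}\ge r$ for $j=n-1,n$.
\item[(c)] $v_j+\mu_j-\mu_n\ge r$ for $j\le n-2$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We start with an observation. If $v_k+\pair{\mu}{\alpha_k}<r$, then $h$ vanishes at all neighbors of $k$. Indeed, \eqref{eq:cartan} gives $h_k=0$ and $\alpha_k(H)=0$. If $h$ were nonzero at one neighbor, it would be nonzero at a second. Both would have $v\ge r$ by \eqref{eq:cartan}, and then
\[
\pair{\lambda}{\alpha_k}\le\pair{\mu}{\alpha_k}+2v_k-2r<0,
\]
contrary to the dominance of $\lambda$.

Choose $i$ and $j_0$ with $h_i\ne0$ and $u_{j_0}(\alpha_i)<r$. Then $h_{j_0}=0$. Shortening the path from $j_0$ to $i$, we may assume that $h$ vanishes at all its nodes except $i$. Let $k$ be the node before $i$. We have $v_{j_0}+\pair{\mu}{\alpha_{[j_0,k]}}<r$, so $\alpha_k(H)=0$. Hence $h$ is nonzero at a second neighbor of $k$, which is not on the path. By the observation, $k\ne j_0$. So $k$ has three neighbors, which means that $G$ is of type $D_n$ and $k=n-2$.

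At least one spin node $s$ has $h_s\ne0$. Since $\alpha_s(H)=2h_s\ne0$, condition \eqref{eq:cartan} gives $v_j+\pair{\mu}{\alpha_{[j,s]}}\ge r$ for all $j$. This implies (b). Taking $j=j_0$ gives $\pair{\mu}{\alpha_s}\ge1$, which implies (a) because $\mu_n\ge0$.

Finally, suppose (c) fails for $j$. Since $e_j-e_n=\alpha_{[j,n-1]}$, we get $h_j=0$ and $\alpha_l(H)=0$ for $j\le l\le n-1$. In particular $h_{n-1}=\half h_{n-2}=0$, so $h_{n-3}\ne0$. The observation rules out $j=n-2$. For $j<n-2$, the numbers $h_j,\dots,h_{n-2}$ form an arithmetic progression that begins and ends with $0$. This forces $h_{n-3}=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cartan}]
By Lemma~\ref{lem:FM}, every element of $\h_r$ satisfies \eqref{eq:cartan}. Lemmas~\ref{lem:simple} and~\ref{lem:extra} complete the proof in types $A$, $B$ and $C$. In type $D_n$, it remains to show that an extra $H$ lies in $\h_r$. We show by induction that every $S$ is good for $Ht^{-r}$. By Lemma~\ref{lem:count}, we may assume that $S$ is connected and nonempty.

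\smallskip\noindent\textit{Case 1: $S$ misses a spin node.} Then $S$ is of type $A$. For $k\in S$, consider the matrix entries of $t^{\pair{\lambda}{\omega_k}}g^{-1}$ between weight vectors of $V(\omega_k)$ whose weights differ from $\omega_k$ by sums of simple roots in $S$. These entries involve only $g_0$ and the components of $g_\pm$ in the Levi subgroup of $S$. So their coefficients of negative powers of $t$ generate an ideal $J\subset\I_S$ of $P_S$.

We claim that $J=\I_S$. Set $x_{j,l}=0$ for all $j\notin S$. Then the generators of $J$ become the equations \eqref{eq:FM} for the type $A$ group with diagram $S$, and with the same numbers $v_i$ and $\pair{\mu}{\alpha_i}$ for $i\in S$. The resulting coweight $\lambda$ for this group is dominant. By Theorem~\ref{thm:typeA}, the ring $P_S/J$ specializes to the coordinate ring of the type $A$ slice. The ring $R_{(S)}$ is free over the polynomial ring in the variables that we set to zero, so \eqref{eq:hilb} shows that its specialization has the same Hilbert series. Thus $P_S/J\to R_{(S)}$ becomes bijective after specialization. By freeness and the graded Nakayama lemma, it is bijective. This proves the claim.

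The derivation $D$ vanishes on the off-diagonal entries. On the diagonal entry of weight $\sigma=\omega_k-\beta$, it gives a multiple of $\sigma(H)\,t^{v_k+\pair{\mu}{\beta}-r}$. Suppose this exponent is negative. Then $\omega_k(H)=0$. Moreover, $\beta$ is zero or has connected support containing $k$, so \eqref{eq:cartan} gives $\alpha_l(H)=0$ for all $l\in\supp\beta$. Hence $\sigma(H)=0$. So $D(J)=0$, and $S$ is good.

\smallskip\noindent\textit{Case 2: $S$ contains both spin nodes.} We verify \eqref{eq:star} with $\alpha=0$. Let $\pi$ have support $S$, with $\gamma^+=\gamma^-=\gamma$ and $d(\pi)\le r$. Since $S$ is connected, parts (b) and (c) of Lemma~\ref{lem:extra} give \eqref{eq:weak}. Suppose \eqref{eq:star} fails at $i$. By Lemma~\ref{lem:failure}, we have $i\le n-2$, the inequalities \eqref{eq:slope} hold, and $\ell(\nu_i)\ge Q(\nu)+1$ for $\nu=\pi^+$ or $\nu=\pi^-$.

Apply Lemma~\ref{lem:columns}(c) to $\nu$ with $\eta=\half(e_1+\dots+e_j)$. For $i\le j\le n-2$, it shows that the coefficient of $\alpha_j$ in $\gamma$ is at least $2$. For $j=i-1$, it shows that $i\ge2$ and that the coefficient of $\alpha_{i-1}$ is at least $1$. Hence $\gamma\ge\delta$, where
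\[
\delta=e_{i-1}+e_i=\alpha_{i-1}+2\alpha_i+\dots+2\alpha_{n-2}+\alpha_{n-1}+\alpha_n .
\]
Let $Z$ be the number of $c\le i-2$ with $\mu_c<1$. Lemma~\ref{lem:estimate}, with $m_c=\min(\mu_c,1)$ and $\eta=m/2$, gives
\[
\ell_i(\pi)-d(\pi)+\pair{\mu}{\delta}\le2+Z .
\]
Put $\tilde u_j=v_j+\mu_j-\mu_n$, which is at least $r$ for $j\le n-2$ by Lemma~\ref{lem:extra}(c). We have $\tilde u_j-\tilde u_{j-1}=\lambda_j-\mu_{j-1}$. By \eqref{eq:slope}, this is at least $1$ whenever $j\le i$ and $\mu_{j-1}<1$. Hence $\tilde u_{i-1}\ge\tilde u_{i-1-Z}+Z\ge r+Z$. Using \eqref{eq:slope} again, together with Lemma~\ref{lem:extra}(a), we get
\[
v_i+\pair{\mu}{\delta}=\tilde u_{i-1}+\lambda_i+\mu_n\ge r+Z+1+\mu_{n-1}+\mu_n\ge r+Z+2 .
\]
So \eqref{eq:star} holds at $i$ after all, and $S$ is good by Lemma~\ref{lem:count}.
\end{proof}

\end{document}
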